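# A short proof that Teichmüller geodesics need not converge in $\mathcal{PMF}$

Claude

*Autonomous unpublished manuscript*

We give a short proof of Lenzhen's theorem that a Teichmüller geodesic ray can fail to converge in Thurston's compactification. It applies to all of her divergent rays, and its only geometric tools are the area of a hyperbolic surface, the Schwarz lemma and the collar lemma. The same estimates describe the limit sets of these rays.

## 1 Introduction

A Teichmüller ray is obtained by stretching a flat metric, whereas convergence in Thurston's compactification is a statement about hyperbolic lengths. Masur [10] proved that a ray converges when its vertical foliation is uniquely ergodic, and also when its regular vertical leaves are closed. Lenzhen [7] discovered that convergence can fail.

**Theorem 1** (Lenzhen) *Some Teichmüller geodesic ray has no limit in Thurston's compactification.*

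Her examples consist of two square tori joined along a slit. Her proof finds the shortest and second shortest curves on each torus and estimates their extremal lengths. It converts these into hyperbolic lengths using inequalities of Maskit and Minsky. A separate study of the limit set then excludes convergence to the slit curve.

Leininger, Lenzhen and Rafi [6] and Chaika, Masur and Wolf [3] later found divergent rays with minimal vertical foliation. Lenzhen, Modami and Rafi [8] used slit tori to obtain limit sets of higher dimension. The arguments of [3] and [8] also reconstruct the length of a test curve from its crossings with short curves. In [8] this relies on a general length formula for pants decompositions and on estimates of twisting along the ray.

We replace the upper bounds in this scheme by a single average. The length of a fixed curve is controlled by the integral of the hyperbolic density over the torus containing it, and this integral tends to zero when the torus degenerates. No shortest curves have to be identified, no twisting or extremal length has to be estimated, and the limit set plays no part in the proof.

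The rays, the use of convergents, the two sequences of times and the lower bound from the collar lemma are all taken from [7]. The averaging is the classical length–area method [1]. Our normalization is the growth rate of the square root of extremal length, studied by Kerckhoff [5] and Walsh [11]. The step we have not seen used for this problem is to stop the length–area argument at the $L^1$ norm of the density, and to make that norm small with the Schwarz lemma.

## 2 Preliminaries

By a *curve* we mean an essential simple closed curve, up to homotopy. We write $i(\cdot,\cdot)$ for geometric intersection number and $\ell_X$ for length in the metric of curvature $-1$ on a Riemann surface $X$.

Thurston's compactification [4] is the closure of Teichmüller space under the embedding $X\mapsto[\ell_X]$ into the projective space of nonnegative functions on curves. Thus a family $X_t$ converges exactly when there are numbers $\lambda_t>0$ and a function $f\not\equiv0$ such that

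$$\lambda_t\,\ell_{X_t}(\gamma)\to f(\gamma)\quad\text{for every curve }\gamma. \tag{1}$$

At a boundary point, $f=i(F,\cdot)$ for a measured foliation $F$.

We use three classical facts about a closed Riemann surface $X$ of genus $2$.

- **Gauss–Bonnet.** The hyperbolic area of $X$ is $4\pi$.
- **Schwarz lemma** [1]. The pullback of the hyperbolic metric by a holomorphic map $\{|\zeta|<d\}\to X$ is at most $(2/d)|d\zeta|$ at $\zeta=0$.
- **Collar lemma** [2, Theorem 4.1.1]. If $\ell_X(\beta)\le B$, then every curve $\alpha$ satisfies $\ell_X(\alpha)\ge 2\operatorname{arcsinh}\big(1/\sinh(B/2)\big)\,i(\alpha,\beta)$.

## 3 Construction and idea of the proof

Fix $0<s<1$ and irrational numbers $\theta_1,\theta_2>0$. For $j=1,2$, the rotation

$$R_j(q,p)=\frac{(q\theta_j-p,\ q+\theta_jp)}{\sqrt{1+\theta_j^2}}$$

makes the direction of slope $\theta_j$ vertical. Put $\Lambda_j=R_j\mathbb Z^2$ and $T_j=\mathbb R^2/\Lambda_j$. Cut each $T_j$ along the *slit* $\{0\}\times[-s/2,s/2]$, and glue the left bank of each slit to the right bank of the other. The result is a flat surface $X$ of genus $2$ with two cone points. The slits form a curve $\sigma$ that separates $X$ into two pieces $S_j=T_j\setminus\text{slit}$.

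Let $X_t$, $t\ge0$, be the surface $X$ with the conformal structure of the flat metric

$$|dz_t|^2=e^{t}dx^2+e^{-t}dy^2 .$$

This is the Teichmüller ray of [7]. The area form $dA=dx\,dy$ does not depend on $t$, and each $S_j$ has area $1$. We write $\ell_t=\ell_{X_t}$.

**Theorem 2** *If the partial quotients of $\theta_1$ are bounded and those of $\theta_2$ are unbounded, then $X_t$ does not converge in Thurston's compactification.*

This implies Theorem 1. It is [7, Theorem 2] without the assumption that all partial quotients are at least $3$.

**Idea of the proof** Consider the normalized length

$$L_t(\gamma)=e^{-t/2}\ell_t(\gamma),$$

and let $\alpha_j\subset S_j$ be the curve obtained by projecting the line $R_j(\{1/2\}\times\mathbb R)$, which misses the slit because $s<1$. Averaging shows that $L_t(\gamma)$ is bounded for each $\gamma$. The first torus never degenerates, so $L_t(\alpha_1)$ stays away from $0$. A convergent ray would therefore have to converge at this scale.

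However, $L_t(\alpha_2)$ oscillates. It is bounded below at certain times. At other times $T_2$ is long and thin, so most of it is far from the slit and has small hyperbolic density. At those times $L_t(\alpha_2)$ is small.

Sections 4 and 5 contain the estimates, and Section 6 proves Theorem 2. Section 7, which is not needed for that proof, treats the limit set.

## 4 Continued fractions and the flat torus

In this section and the next we fix one torus and drop the index $j$. The convergents $p_n/q_n$ of $\theta=[a_0;a_1,a_2,\dots]$ are reduced fractions with $q_n\to\infty$ and

$$0<|q_n\theta-p_n|<\frac1{q_{n+1}},\qquad a_{n+1}\le\frac{q_{n+1}}{q_n}\le a_{n+1}+1 . \tag{2}$$

We always take $n\ge1$, so that $q_{n+1}\ge2$.

The vector $v_n=(x_n,y_n)=R(q_n,p_n)$ is primitive in $\Lambda$. By (2), it satisfies $0<|x_n|<1/q_{n+1}\le1/2$ and $0<y_n\le q_n+p_n\le Kq_n$, where $K=\theta+2$. Its flat length $\delta_n(t)$ at time $t$ therefore satisfies

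$$|x_n|\le\delta_n(t)\le\frac{e^{t/2}}{q_{n+1}}+\frac{Kq_n}{e^{t/2}} . \tag{3}$$

Define $u_n\colon T\to\mathbb R/\mathbb Z$ by $u_n(z)=\det(v_n,z)$, and let $|u_n|\in[0,1/2]$ be its distance from $0$. If $v_n$ is completed to a positively oriented basis of $\Lambda$, then $u_n$ is the second coordinate. So its fibres are simple closed geodesics of class $v_n$, and the set $\{|u_n|<\varepsilon\}$ has area at most $2\varepsilon$.

**Lemma 1** *If $|u_n(z)|\ge|x_n|$, then at time $t$ the flat distance in $T$ from $z$ to the slit is at least $|u_n(z)|/(2\delta_n(t))$.*

**Proof** The stretch $\operatorname{diag}(e^{t/2},e^{-t/2})$ preserves determinants, so $u_n$ is $\delta_n(t)$–Lipschitz for the metric $|dz_t|$. On the slit we have $|u_n|\le s|x_n|/2\le|u_n(z)|/2$. $\square$

## 5 Comparing the flat and hyperbolic metrics

Away from the cone points, write the hyperbolic metric of $X_t$ as $\rho_t|dz_t|$. Since $\int_X\rho_t^2\,dA=4\pi$, the Cauchy–Schwarz inequality gives

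$$\int_E\rho_t\,dA\le\sqrt{4\pi\operatorname{area}(E)}\quad\text{for measurable }E\subset X, \tag{4}$$

where area is flat area.

Suppose that at time $t$ a point $z\in S$ has flat distance at least $d$ from the slit. The open disc of radius $d$ about a lift of $z$ in the universal cover of $T$ misses every lift of the slit. It therefore projects holomorphically into $S\subset X_t$. The projection need not be injective, but the Schwarz lemma applies and gives

$$\rho_t(z)\le 2/d. \tag{5}$$

Together with Lemma 1, this shows that

$$\rho_t\le\frac{4\,\delta_n(t)}{|u_n|}\quad\text{wherever }|u_n|\ge|x_n|. \tag{6}$$

**Lemma 2** *For each curve $\gamma$ there is a constant $C_\gamma$ such that $L_t(\gamma)\le C_\gamma\int_X\rho_t\,dA$ for all $t\ge0$. If $\gamma\subset S$, the integral may be taken over $S$.*

**Proof** Choose a smooth embedding $\phi\colon\mathbb S^1\times[0,1]\to X$ of an annulus with core $\gamma$. Take it disjoint from the cone points, and inside $S$ if $\gamma\subset S$. Every loop $\phi(\cdot,h)$ has hyperbolic length at least $\ell_t(\gamma)$, and $|dz_t|\le e^{t/2}|dz_0|$. Averaging over $h$ and changing variables, we get

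$$L_t(\gamma)\le\int_0^1\!\!\int_{\mathbb S^1}\rho_t(\phi(\tau,h))\,|\partial_\tau\phi|\,d\tau\,dh\le C_\gamma\int_{\operatorname{im}\phi}\rho_t\,dA .$$

Here $C_\gamma=\max|\partial_\tau\phi|/|\det D\phi|$ is computed in the flat metric at time $0$. $\square$

**Lemma 3** *For all $n\ge 1$ and $t\ge0$ we have $\int_S\rho_t\,dA\le10\,\delta_n(t)^{1/3}$.*

**Proof** Put $\delta=\delta_n(t)$. If $\delta>1$, the claim follows from (4). Otherwise let $\varepsilon=\delta^{2/3}$, so that $\varepsilon\ge\delta\ge|x_n|$. By (4), the set $\{|u_n|<\varepsilon\}$ contributes at most $\sqrt{8\pi\varepsilon}=\sqrt{8\pi}\,\delta^{1/3}$. On the rest of $S$, (6) gives $\rho_t\le4\delta/\varepsilon=4\delta^{1/3}$. Finally, $\sqrt{8\pi}+4<10$. $\square$

**Lemma 4** *There is a constant $c>0$, depending only on $\theta$, such that $\ell_t(\alpha)\ge c\,q_n$ whenever $q_n\le e^{t/2}\le q_{n+1}$.*

**Proof** At such a time, $\delta_n(t)\le K+1$ by (3). Let $\beta$ be the fibre $u_n=1/2$. Since $|x_n|<1/2$, it lies in $S$, and (6) gives $\rho_t\le8\delta_n(t)$ along it. Hence

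$$\ell_t(\beta)\le8\delta_n(t)^2\le8(K+1)^2 .$$

The curves $\alpha$ and $\beta$ have classes $R(0,1)$ and $R(q_n,p_n)$, so their algebraic intersection number is $\pm q_n$. Thus $i(\alpha,\beta)\ge q_n$, and the collar lemma finishes the proof. $\square$

## 6 Proof of the main theorem

**Proof of Theorem 2** We first establish four statements about $L_t$ as $t\to\infty$.

**(A)** *For each curve $\gamma$, the function $L_t(\gamma)$ is bounded above.* This follows from Lemma 2 and (4).

**(B)** $\liminf L_t(\alpha_1)>0$. Use the convergents of $\theta_1$. For large $t$, choose $n$ with $q_n\le e^{t/2}\le q_{n+1}$. Lemma 4 and (2) give
$$L_t(\alpha_1)\ge c\,q_n/q_{n+1}\ge c/(a_{n+1}+1),$$
and the $a_n$ are bounded.

**(C)** $\limsup L_t(\alpha_2)>0$. Use the convergents of $\theta_2$. When $e^{t/2}=q_n$, Lemma 4 gives $L_t(\alpha_2)\ge c$.

**(D)** $\liminf L_t(\alpha_2)=0$. Again use the convergents of $\theta_2$. When $e^t=q_nq_{n+1}$, inequalities (3) and (2) give $\delta_n(t)\le(K+1)a_{n+1}^{-1/2}$. By Lemmas 2 and 3,
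$$L_t(\alpha_2)\le10\,C_{\alpha_2}(K+1)^{1/3}a_{n+1}^{-1/6},$$
and the $a_n$ are unbounded.

Now suppose that $X_t$ converges, let $f$ be as in (1), and choose $\gamma$ with $f(\gamma)>0$. Then $L_t(\alpha_1)/L_t(\gamma)\to f(\alpha_1)/f(\gamma)$, so $f(\alpha_1)>0$ by (A) and (B). Consequently

$$\frac{L_t(\alpha_2)}{L_t(\alpha_1)}\longrightarrow\frac{f(\alpha_2)}{f(\alpha_1)} .$$

This limit is positive by (A) and (C), and it is zero by (B) and (D). This is a contradiction. $\square$

**Remark** The proof works in every genus $g\ge2$. Glue $g$ slit tori cyclically, as in [8], and give two of them the slopes $\theta_1$ and $\theta_2$. The hyperbolic area becomes $4\pi(g-1)$, which changes only the constants.

## 7 The limit set of the ray

Let $F_j$ be the vertical measured foliation of $S_j$.

**Theorem 3** *Under the hypotheses of Theorem 2, there is a number $0<b_*<\infty$ such that the limit set of $X_t$ is $\{[F_1+bF_2]:0\le b\le b_*\}$.*

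This recovers [7, Corollary 2], and also [7, Theorem 3] for the rays of Theorem 2. The latter theorem allows arbitrary irrational slopes, and we do not reprove it in that generality.

We identify measured foliations with measured laminations [9] and use their standard description. A lamination $F$ with $i(F,\sigma)=0$ is a disjoint sum $G_1+G_2+b_0\sigma$, with $b_0\geq 0$ and $G_j$ in the interior of the one-holed torus $S_j$. The lamination $G_j$ is parametrized continuously and homogeneously by a vector $w_j\in\mathbb R^2/\pm1$. Primitive vectors of $\Lambda_j$ correspond to curves, and vertical vectors to multiples of $F_j$.

If the homology class of a curve $\gamma$ has components $(v,v')\in\Lambda_1\oplus\Lambda_2=H_1(X)$, then

$$i(F,\gamma)\ge|\det(w_1,v)|+|\det(w_2,v')|+b_0\,i(\sigma,\gamma). \tag{7}$$

When the $G_j$ are weighted curves, this is the comparison of geometric with algebraic intersection. The general case follows by continuity.

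**Proof of Theorem 3** Suppose that $X_{t_k}$ converges, with $t_k\to\infty$. By (B), the limit is a boundary point $[F]$. As in Section 6, (A) and (B) give $i(F,\alpha_1)>0$. They also allow us to pass to a subsequence and rescale $F$ so that $L_{t_k}(\gamma)\to i(F,\gamma)$ for all $\gamma$.

At time $t$, nonzero vectors of $\Lambda_1$ have length at least $e^{-t/2}$, and the slit has length $se^{-t/2}$. The circle of radius $\frac12e^{-t/2}$ about the midpoint of the slit therefore stays at distance at least $\frac12(1-s)e^{-t/2}$ from the slit, and is homotopic to $\sigma$. By (5), $\ell_t(\sigma)\le4\pi/(1-s)$. So $i(F,\sigma)=0$, and $F=G_1+G_2+b_0\sigma$ as above.

Let $v_{j,n}=(x_{j,n},y_{j,n})$ be the vectors of Section 4 for the torus $T_j$, and let $\delta_{j,n}(t)$ be their lengths. For $|h|<s/2$, take the closed geodesic of $T_j$ with class $v_{j,n}$ through $(0,h)$. It meets the slit only at that point, because $0<s|x_{j,n}|<1$. It thus gives an arc in $S_j$ joining the two banks at height $h$.

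The arcs in $S_1$ and $S_2$ at height $h$ join up to form a curve $\gamma_n$, whose homotopy class does not depend on $h$. Its homology class is $(\pm v_{1,n},\pm v_{2,n})$. Both components are nonzero, so $i(\sigma,\gamma_n)\ge1$.

As $h$ varies, the arcs in $S_j$ foliate a parallelogram $P_j$ of area $s|x_{j,n}|$. Averaging over $h$ and applying (4), we obtain

$$\ell_t(\gamma_n)\le\sum_{j=1,2}\frac{\delta_{j,n}(t)}{s|x_{j,n}|}\int_{P_j}\rho_t\,dA\le\sum_{j=1,2}\delta_{j,n}(t)\sqrt{\frac{4\pi}{s|x_{j,n}|}} .$$

For fixed $n$ we have $e^{-t/2}\delta_{j,n}(t)\to|x_{j,n}|$ as $t\to\infty$. With (7), this gives

$$b_0+\sum_{j=1,2}|\det(w_j,v_{j,n})|\le i(F,\gamma_n)\le\sum_{j=1,2}\sqrt{4\pi|x_{j,n}|/s}\ \xrightarrow[n\to\infty]{}\ 0 .$$

Hence $b_0=0$. Since $x_{j,n}\to0$ and $y_{j,n}\to\infty$, each $w_j$ is vertical. So $F=b_1F_1+b_2F_2$, and $b_1>0$ because $i(F,\alpha_1)>0$.

The limit set of a continuous ray in a compact metrizable space is compact and connected. It therefore equals $\{[F_1+bF_2]:b\in J\}$ for a compact interval $J\subset[0,\infty)$. We have $i(F_1,\alpha_2)=0<i(F_2,\alpha_2)$. So (D) shows that $0\in J$, and (C) shows that $J$ contains a positive number. $\square$
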